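\documentclass[preprint,a4paper]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The maximum theorem and the existence of pure equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berge's maximum theorem, its convex variant and Topkis' theorem each say that a class of functions is closed under optimisation. We determine which classes of this kind also yield equilibria. Consider a closed convex cone of continuous functions on the powers of a compact Hausdorff space, closed under substitution and partial minimisation. We prove that the following are equivalent: all games with costs in the class have pure Nash equilibria; all discounted dynamic programmes with costs in the class have optimal steady states; all symmetric functions of two variables in the class have symmetric minimisers; the class does not contain matching pennies on a face.

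As a consequence a game has a pure equilibrium whenever its costs are continuous and satisfy $f(x\sqcap y)+f(x\sqcup y)\leq f(x)+f(y)$ for some pair of commutative idempotent operations. This contains the existence theorems for continuous convex games and supermodular games in finite dimensions, and it applies to games of neither kind.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $J\colon X\times Y\to\R$ be a continuous function on a product of compact Hausdorff spaces, with $J(x,y)$ the cost of a decision $x$ when a parameter has the value $y$. In this setting Berge's maximum theorem \cite{Berge} makes two assertions about
\[
l(y)=\min_{x\in X}J(x,y)\qquad\text{and}\qquad J^*=\{(x,y)\mid J(x,y)=l(y)\}:
\]
the optimised function $l$ is continuous, and the solution relation $J^*$ is upper hemi-continuous. Koudenburg \cite{Koudenburg} observed that $l$ is a Kan extension. The first assertion thus belongs to a family of results in which structure passes from a morphism to its Kan extensions, and on this basis he extended it to closure spaces and approach spaces, among others. The solution relation remained outside his treatment.

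In economics it is $J^*$ that matters most, and what is wanted of it is usually a fixed point. If $J^*$ is the best response relation of a game then a fixed point is a pure Nash equilibrium. If it is the optimal policy of a dynamic programme then a fixed point is a steady state. Continuity alone produces neither, and two classical theories supply what is missing. Convexity passes from $J$ to $l$, and Kakutani's theorem gives equilibria \cite{Debreu,NI} and steady states \cite{Sutherland,PR}. Submodularity passes to $l$ as well \cite{Topkis78}, and here equilibria come from Tarski's theorem \cite{Topkis79,Vives}. In both theories a maximum theorem is accompanied by a fixed point theorem, but the two fixed point theorems have unrelated proofs. One is led to ask \emph{which properties that pass to optimised functions force the solution relation to have a fixed point}.

We answer this question for closed convex cones of continuous functions. Call such a cone $\F$, of functions of finitely many variables ranging over a compact Hausdorff space $A$, a \emph{stable class} if it is closed under renaming variables, fixing variables and minimising over variables. Our main result, Theorem~\ref{main}, states that the following conditions are equivalent.
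\begin{enumerate}[label=(\alph*)]
\item Every symmetric function of two variables in $\F$ attains its minimum on the diagonal.
\item The solution relation of every function of two variables in $\F$ has a fixed point.
\item Every game with costs in $\F$ has a pure Nash equilibrium.
\item Every discounted dynamic programme with cost in $\F$ has an optimal steady state.
\item $\F$ has no Boolean face.
\item The members of $\F$ are midpoint convex with respect to a random commutative operation.
\end{enumerate}
Roughly, a Boolean face is a pair of points to which minimisation can be confined by penalties from $\F$, and on which $\F$ contains all functions. Thus matching pennies is the only obstruction to equilibrium. The space $A$ carries no linear structure and no order, and it may be finite.

For an instance of the theorem take any two commutative idempotent operations $\sqcap$ and $\sqcup$ on $A$, which need be neither associative nor continuous. Then a game has a pure equilibrium whenever each cost function is continuous and satisfies
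\begin{equation}\label{twoops}
f(x\sqcap y)+f(x\sqcup y)\leq f(x)+f(y).
\end{equation}
Taking both operations to be the midpoint gives convex games, while meet and join give supermodular games. Other choices give existence theorems for finite games that appear to be new.

The proof has two ingredients. The first is a pair of equations for Kan extensions. One of them is Bellman's equation. The other runs in the opposite direction and expands instead of contracting, but Schauder's theorem solves it within $\F$. Together the two solutions exhibit an invariant part of the optimal policy as the set of minimisers of a single member of $\F$. The second ingredient is a symmetry principle, which finds a fixed point in that set unless $\F$ has a Boolean face.

Closed convex cones of functions were proposed as a setting for dynamic programming by Smith and McCardle \cite{SM}. On finite sets, stable classes and inequalities like \eqref{twoops} are standard in the theory of valued constraints \cite{CCJK}; see \cite{SV} for infinite sets. For finite $A$ the equivalence of (a), (e) and (f), as well as our Theorem~\ref{cyclic}, are in essence due to Thapper and \v Zivn\'y \cite{TZ} and to Kolmogorov, Thapper and \v Zivn\'y \cite{KTZ}. We prove the version for compact spaces that we need by a different argument. The main contribution of this paper is the equivalence with (b), (c) and (d), which as far as I know is new for finite $A$ too. Our pair of equations is a discrete relative of the backward and forward solutions of weak KAM theory \cite{Fathi}, where negative discount rates have also been studied \cite{DW}. Earlier results in a similar spirit are the discrete fixed point theorem of \cite{IMT}, obtained from Brouwer's theorem by interpolation, and Shapley's theorem \cite{Shapley} that a matrix has a saddle point if all its $2\times2$ submatrices have one.

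Our approach has its limits. Costs are continuous and real-valued, and they can be added. The versions of the classical theorems for semi-continuous, quasi-convex or ordinal costs are therefore not covered. Neither are classes of games, such as potential games, that are defined by tying the costs of different players together.

\section*{Outline}
Section~\ref{s:stable} introduces stable classes. In Section~\ref{s:pair} we solve the two equations and obtain fixed points for `cyclic' classes. Section~\ref{s:faces} develops the calculus of faces, which is used in Sections~\ref{s:linear} and~\ref{s:boolean} to show that a class without Boolean faces is cyclic. The main theorem is proved in Section~\ref{s:main}, together with a version for hemi-continuous constraints. Section~\ref{s:games} applies it to games.

\section{Stable classes}\label{s:stable}
Throughout, a \emph{space} is a non-empty compact Hausdorff space. We write $C(X)$ for the continuous real functions on $X$, with the supremum norm, and $\osc f=\max f-\min f$. Regarding $J\in C(X\times Y)$ as a weighted relation from $X$ to $Y$, we set
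\[
(d\odot J)(y)=\min_{x\in X}\bigl(d(x)+J(x,y)\bigr),\qquad (J\odot e)(x)=\min_{y\in Y}\bigl(J(x,y)+e(y)\bigr)
\]
for $d\in C(X)$ and $e\in C(Y)$. For the quantale $([-\infty,\infty],\geq)$ these are the left Kan extension of $d$ and the right Kan extension of $e$ along $J$; see Proposition~2.2 of \cite{Koudenburg}. Both are continuous functions, and they depend non-expansively on $d$ and $e$.

\begin{definition}
A \emph{stable class} $\F$ on a space $A$ consists of sets $\F_n\subseteq C(A^n)$, for $n\geq1$, satisfying the following axioms.
\begin{enumerate}[label=(S\arabic*)]
\item $\F_n$ is a closed convex cone containing all constant functions.
\item If $f\in\F_m$ and $\sigma\colon\{1,\dots,m\}\to\{1,\dots,n\}$ then $x\mapsto f(x_{\sigma1},\dots,x_{\sigma m})$ belongs to $\F_n$.
\item If $f\in\F_{n+1}$ and $a\in A$ then $f(a,-)\in\F_n$.
\item If $f\in\F_{n+1}$ then $y\mapsto\min_{x\in A}f(x,y)$ belongs to $\F_n$.
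\end{enumerate}
We call $\F$ \emph{linear} if each $\F_n$ is a linear subspace.
\end{definition}
Axiom (S4) is the maximum theorem for $\F$. A linear class is closed under partial maximisation too. For a finite power $X=A^n$ we write $\F(X)=\F_n$. The sets $\F(X^k)$ form a stable class on $X$, again denoted $\F$.

\begin{example}
All continuous functions form a stable class, by Berge's theorem. Intersections of stable classes are stable, so any set of continuous functions generates one.
\end{example}

\begin{example}\label{means}
A \emph{mean} on $A$ is any map $g\colon A\times A\to A$ with $g(a,b)=g(b,a)$ and $g(a,a)=a$. Under pointwise convergence the means form a space $\Omega(A)$, and we let them act coordinatewise on $A^n$. A \emph{random mean} is a Radon probability measure $\omega$ on $\Omega(A)$. Call $f\in C(A^n)$ \emph{$\omega$-convex} if
\[
\int f\bigl(g(x,x')\bigr)\,d\omega(g)\leq\tfrac12\bigl(f(x)+f(x')\bigr)\qquad\text{for all }x,x'\in A^n.
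\]
The $\omega$-convex functions form a stable class. Axioms (S1) and (S2) are clear and (S3) follows from $g(a,a)=a$. For (S4) apply the inequality to $(x,y)$ and $(x',y')$, where $x$ and $x'$ minimise $f(-,y)$ and $f(-,y')$.

If $\omega$ gives weight $\frac12$ to each of two means $\sqcap$ and $\sqcup$ then $\omega$-convexity is \eqref{twoops}. In this way we obtain the continuous convex functions on a compact convex set and the continuous submodular functions on a compact lattice.
\end{example}

\section{A pair of Kan extensions}\label{s:pair}
This section contains the first ingredient of the main theorem. Let $\F$ be a stable class on $A$, let $J\in\F_2$ and let $\lambda\in[0,1)$. The assignment $h\mapsto(\lambda h)\odot J$ is a contraction of $C(A)$ that maps the closed set $\F_1$ into itself. Hence \emph{Bellman's equation}
\begin{equation}\label{bellman}
h=(\lambda h)\odot J
\end{equation}
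has a unique solution, and this solution lies in $\F_1$. Notice that $\osc h\leq\osc J$. If $J(x,y)$ is the cost of moving from $y$ to $x$ then $h(y)$ is the least total cost $\sum_{t\geq0}\lambda^tJ(y_{t+1},y_t)$ of a path starting at $y_0=y$.

\begin{definition}
The \emph{policy} of $J$ for the discount factor $\lambda$ is the relation
\[
J^\lambda=\{(x,y)\mid\lambda h(x)+J(x,y)=h(y)\}.
\]
A point $x$ with $(x,x)\in J^\lambda$ is called a \emph{fixed point} of $J^\lambda$, or a \emph{steady state}.
\end{definition}
In particular $J^0$ is the solution relation $J^*$. The policy is the set of minimisers of a difference of members of $\F$, and such differences have no reason to lie in $\F$. The next proposition repairs this on an invariant part of $J^\lambda$.

\begin{proposition}\label{pair}
Let $J\in\F_2$ and $\lambda\in(0,1)$. There is a function $G\in\F_2$ whose set of minimisers $R\subseteq A\times A$ is contained in $J^\lambda$ and has the same image under both projections.
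\end{proposition}
\begin{proof}
We first find $v\in\F_1$ and $c\in\R$ with
\begin{equation}\label{dual}
J\odot v=\lambda v+c.
\end{equation}
Fix $x_0\in A$ and put $\delta(x,x')=\max_y|J(x,y)-J(x',y)|$. Let $K$ consist of all $v\in\F_1$ such that $v(x_0)=0$ and $\lambda|v(x)-v(x')|\leq\delta(x,x')$ for all $x,x'$. This set is convex and contains $0$, and it is compact by the Arzel\`a--Ascoli theorem. For any $v\in\F_1$ the function $J\odot v$ lies in $\F_1$, and its values at $x$ and $x'$ differ by at most $\delta(x,x')$. Hence
\[
v\mapsto\lambda^{-1}\bigl(J\odot v-(J\odot v)(x_0)\bigr)
\]
is a continuous map $K\to K$. By Schauder's theorem it has a fixed point, which solves \eqref{dual}.

Now let $G(x,y)=\lambda h(x)+J(x,y)+v(y)$, a member of $\F_2$. Equations \eqref{bellman} and \eqref{dual} give
\[
\min_xG(x,y)=(h+v)(y)\qquad\text{and}\qquad\min_yG(x,y)=\lambda(h+v)(x)+c.
\]
As $\lambda>0$, both projections of $R$ equal the set of minimisers of $h+v$. If $(x,y)\in R$ then $x$ minimises $G(-,y)$, which means that $(x,y)\in J^\lambda$.
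\end{proof}

\begin{definition}
A stable class $\F$ on $A$ is \emph{cyclic} if, for each $N\geq1$, every $f\in\F_N$ that is invariant under the cyclic shift of its variables attains its minimum at a constant tuple.
\end{definition}

\begin{theorem}\label{fixed}
If $\F$ is cyclic then $J^\lambda$ has a fixed point for every $J\in\F_2$ and every $\lambda\in[0,1)$.
\end{theorem}
\begin{proof}
First let $\lambda>0$ and take $G$ and $R$ as in the proposition. Since the projections of $R$ agree, there is a sequence $y_0,y_1,\dots$ with $(y_{t+1},y_t)\in R$ for all $t$. The function $\sum_{t\in\mathbb Z/N}G(x_{t+1},x_t)$ is a shift invariant member of $\F_N$. Evaluating it at $(y_0,\dots,y_{N-1})$ and using that $\F$ is cyclic, we find
\[
N\min_xG(x,x)\leq(N-1)\min G+\max G.
\]
Letting $N\to\infty$ shows that $R$, and hence $J^\lambda$, meets the diagonal.

For the case $\lambda=0$ consider the continuous function $r(x)=J(x,x)-\min_zJ(z,x)\geq0$. At a fixed point of $J^\lambda$, with $\lambda>0$, we have $r\leq\lambda\osc h\leq\lambda\osc J$. Thus $\min r=0$.
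\end{proof}

\section{Faces}\label{s:faces}
To find out which classes are cyclic we restrict them to suitable closed subsets, which resemble the generalised peak sets of a function algebra. In this section $\F$ is a stable class on $A$, and $X$ and $Y$ are finite powers of $A$.

\begin{definition}
A non-empty closed set $S\subseteq X$ is a \emph{face} if for every open $U\supseteq S$ and every $\eps>0$ there is $u\in\F(X)$ with $u\geq0$ on $X$, $u\leq\eps$ on $S$ and $u\geq1$ outside $U$. The \emph{restriction} $\F|S$ consists, in arity $n$, of the uniform limits of restrictions to $S^n$ of members of $\F(X^n)$.
\end{definition}
By scaling, the bound $1$ can be replaced by any other.

\begin{lemma}\label{faces}
Let $S\subseteq X$ be a face.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The minimisers of any $f\in\F(X)$ form a face. Non-empty intersections of faces are faces, and so are finite products of faces.
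\item Let $H\in C(X)$ restrict to a member of $\F|S$ and let $\eps>0$. Then there is $f\in\F(X)$ with $f\geq H$ on $X$ and $f\leq H+\eps$ on $S$.
\item If $f\in\F(X\times Y)$ then $y\mapsto\min_{x\in S}f(x,y)$ belongs to $\F(Y)$. The restriction $\F|S$ is a stable class on $S$, and its faces are faces for $\F$.
\item If $p\colon X\to Y$ is a coordinate projection then $pS$ is a face. A function $\varphi\in C((pS)^n)$ belongs to $\F|pS$ precisely if $\varphi\circ p^n$ belongs to $\F|S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For the minimisers use a large multiple of $f-\min f$. Let $U$ be an open set containing the intersection of faces $S_i$. By compactness there are finitely many closed neighbourhoods $N_1,\dots,N_r$, each of some $S_i$, whose intersection lies in $U$. Add the functions that the definition provides for the interiors of the $N_j$ and for $\eps/r$. Finally $S\times Y$ is a face by the tube lemma, and products are intersections of faces of this form.

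(b) Choose $g\in\F(X)$ such that $U=\{|g-H|<\eps/4\}$ contains $S$. Choose $u\geq0$ in $\F(X)$ with $u\leq\eps/2$ on $S$ and $u\geq\|g-H\|$ outside $U$. Then $f=g+\eps/4+u$ is as required.

(c) Write $l(y)=\min_{x\in S}f(x,y)$. The set $U$ of all $x$ such that $f(x,y)>l(y)-\eps$ for every $y$ is open and contains $S$. Choose $u\geq0$ in $\F(X)$ with $u\leq\eps$ on $S$ and $u\geq\osc f$ outside $U$. Then $u\odot f\in\F(Y)$ is within $\eps$ of $l$, so that $l\in\F(Y)$. This gives (S4) for $\F|S$, and the other axioms are clear.

Let $T\subseteq S^n$ be a face for $\F|S$ and let $U\supseteq T$ be open in $X^n$. Choose $w\geq0$ in $\F|S$ with $w\leq\eps$ on $T$ and $w\geq1$ on $S^n\setminus U$. By Tietze's theorem $w$ extends to a continuous $H\geq0$ on $X^n$ with $H\geq1$ outside $U$. Now apply (b) to $H$ and the face $S^n$.

(d) Given an open $U\supseteq pS$, take a function for $p^{-1}U\supseteq S$ and minimise it over the coordinates that $p$ omits. This shows that $pS$ is a face. If $\varphi\in\F|pS$ then $\varphi\circ p^n\in\F|S$ by (S2). Conversely, extend $\varphi$ to $H\in C(Y^n)$, apply (b) to $H\circ p^n$ and $S^n$, and again minimise over the omitted coordinates. The result is a member of $\F(Y^n)$ that lies between $\varphi$ and $\varphi+\eps$ on $(pS)^n$.
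\end{proof}

By parts (a) and (c), the minimisers of a member of $\F|S$ form a face for $\F$. We will use this without further mention.

\section{Classes that are not cyclic}\label{s:linear}
Here we show that a class that is not cyclic contains, on some face, both a distance and its negative.

\begin{lemma}\label{minimal}
Every shift invariant face of $A^N$ contains a shift invariant face on which all shift invariant members of $\F_N$ are constant.
\end{lemma}
\begin{proof}
By compactness and Lemma~\ref{faces}(a), the intersection of a chain of invariant faces is an invariant face. Zorn's lemma thus provides a minimal invariant face $R$ inside the given one. The minimisers on $R$ of an invariant member of $\F_N$ form an invariant face, which must be all of $R$.
\end{proof}

\begin{proposition}\label{linear}
If $\F$ is not cyclic then there is a face $S\subseteq A$ such that $\F|S$ is linear and contains a non-zero pseudometric.
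\end{proposition}
\begin{proof}
Let $f\in\F_N$ be shift invariant and without constant minimisers. Apply the lemma to its set of minimisers, and call the resulting face $R$.

Given $g\in\F((A^N)^k)$, let $\bar g$ be the sum of the $N^k$ functions obtained from $g$ by shifting its $k$ blocks of variables independently. If all blocks but one are fixed then, by (S3), $\bar g$ is a shift invariant member of $\F_N$. Hence $\bar g$ is constant on $R^k$. Since $g$ is one of the summands, $-g$ agrees on $R^k$ with the sum of the others plus a constant. We conclude that $\F|R$ is linear. All $N$ projections of $R$ are the same face $S\subseteq A$, and $\F|S$ is linear by Lemma~\ref{faces}(d).

Suppose that every $g\in(\F|S)_2$ satisfies
\begin{equation}\label{separable}
g(x,y)-g(x',y)=g(x,y')-g(x',y')\qquad\text{for all }x,x',y,y'\in S.
\end{equation}
Then, by (S3), the effect on $f|_{S^N}$ of changing one variable is independent of the other variables. So $f(x)=\sum_tu_t(x_t)$ on $S^N$, for certain functions $u_t$. Take $r\in R$. The average of $f$ over the $N$ constant tuples $(r_s,\dots,r_s)$ is $\frac1N\sum_{s,t}u_t(r_s)$. This is also the average of $f$ over the shifts of $r$, which is $\min f$. Thus $f$ has a constant minimiser, contrary to our assumption.

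It follows that \eqref{separable} fails for some $g\in(\F|S)_2$, so that the pseudometric
\[
d(x,x')=\max_{y\in S}\bigl(g(x,y)-g(x',y)\bigr)+\max_{y\in S}\bigl(g(x',y)-g(x,y)\bigr)
\]
is non-zero. It belongs to $\F|S$ because that class is linear.
\end{proof}

\section{Boolean faces}\label{s:boolean}
The costs $d$ and $-d$ of the previous section describe a game of hide and seek. We now reduce that game to matching pennies, which completes the second ingredient.

\begin{definition}
A face $S\subseteq A$ is \emph{Boolean} if there is a continuous surjection $\rho\colon S\to\{0,1\}$ such that, for each $n$, the set $(\F|S)_n$ consists precisely of the functions $\varphi\circ\rho^n$ with $\varphi\colon\{0,1\}^n\to\R$ arbitrary. The fibres of $\rho$ are called the \emph{halves} of $S$.
\end{definition}
If $\F_1$ separates the points of $A$ then a Boolean face is a face with two points on which $\F$ restricts to all functions.

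We use two classical results. Menger's theorem \cite{Menger} states that a complete metric space is geodesic if for all $a\neq b$ there is a third point $z$ with $d(a,z)+d(z,b)=d(a,b)$. The Borsuk--Ulam theorem states that every odd continuous map from the $k$-sphere to $\R^k$ has a zero.

\begin{lemma}\label{twopoints}
Let $(M,d)$ be a compact metric space with more than one point, and let $\G$ be a linear stable class on $M$ that contains $d$. Then some face of $M$ has exactly two points.
\end{lemma}
\begin{proof}
\emph{Antipodal faces.} Let $Y\subseteq M$ be a face of diameter $\delta>0$. The pairs at distance $\delta$ minimise $-d$ on $Y^2$, so they form a symmetric face. By Lemma~\ref{minimal} it contains a symmetric face $Q$ on which $u(y)+u(y')$ is constant for each $u\in\G_1$. Let $Y'\subseteq Y$ be the projection of $Q$, a face of diameter $\delta$. For $z\in Y'$ take $u=d(z,-)$ and evaluate at a pair $(z,z')\in Q$. This gives $d(z,y)+d(z,y')=\delta$ for all $(y,y')\in Q$. In particular $y'$ is the only point of $Y'$ at distance $\delta$ from $y$. Hence $Q$ is the graph of an involution $\tau$ of $Y'$, which is continuous as $Q$ is closed, and
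\begin{equation}\label{antipode}
d(z,y)+d(z,\tau y)=\delta\qquad\text{for all }y,z\in Y'.
\end{equation}
We call $Y'$ an \emph{antipodal subface} of $Y$. Fix an antipodal subface $S$ of $M$, with involution $\sigma$ and diameter $D$.

\emph{Constant width.} For any face $Y\subseteq S$ the function
\[
w(x)=\max_{y\in Y}d(x,y)-\min_{y\in Y}d(x,y)
\]
belongs to $\G_1$, by Lemma~\ref{faces}(c). So $w+w\circ\sigma$ is constant on $S$. On the other hand $w\circ\sigma=w$ on $S$ by \eqref{antipode}. Thus $w$ is constant on $S$. Evaluating at an endpoint of a diameter of $Y$ shows that $w=\diam Y$ there.

\emph{Nearest points.} For $a,b\in S$ put $I(a,b)=\{z\in S\mid d(a,z)+d(z,b)=d(a,b)\}$. This is the face of minimisers of $d(a,-)+d(b,-)$ on $S$, and by the triangle inequality its diameter is $\delta=d(a,b)$. Suppose that $a\neq b$ and let $Y$ be an antipodal subface of $I(a,b)$, with involution $\tau$.

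Given $x\in S$, let $y$ be a point of $Y$ nearest to $x$ and let $y^*$ be a farthest one. By the previous step $d(x,y^*)=d(x,y)+\delta$. Hence $d(y,y^*)\geq\delta$, that is $y^*=\tau y$. If $x\in I(a,b)$ then $d(x,y^*)\leq\delta$ forces $x=y$, and we conclude that $Y=I(a,b)$. For any $x\in S$ and $z\in Y$, equation \eqref{antipode} gives
\[
d(x,z)\geq d(x,\tau y)-d(z,\tau y)=d(x,y)+d(y,z),
\]
and the triangle inequality makes this an equality. Adding the cases $z=a$ and $z=b$ we obtain
\[
2d(x,y)=d(x,a)+d(x,b)-d(a,b),
\]
and no other point of $I(a,b)$ is at this distance from $x$. The same description holds for $a=b$, with $y=a$. Consequently $m(x,a,b)=y$ defines a map $m\colon S^3\to S$ with closed graph, which is therefore continuous.

\emph{Conclusion.} Suppose that none of the faces $I(a,b)$ has exactly two points. Fix $a\in S$. By Menger's theorem there is a path $\gamma$ in $S$ from $\sigma a$ to $a$. As $I(a,\sigma a)=S$ by \eqref{antipode}, the homotopy $m(x,a,\gamma(t))$ contracts $S$ to $a$. Hence for every $k$ there is a continuous map from the $k$-sphere to $S$ that carries the antipodal map to $\sigma$. Indeed, given such a map on the equator, extend it over one hemisphere by the contraction and over the other by equivariance.

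Choose $a_1,\dots,a_k\in S$ such that each point of $S$ is at distance less than $D/2$ from some $a_i$. The map $S\to\R^k$ with coordinates $d(a_i,-)-D/2$ has no zero, and by \eqref{antipode} it changes sign under $\sigma$. Composing the two maps contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proposition}\label{boolean}
A linear stable class that contains a non-zero pseudometric has a Boolean face.
\end{proposition}
\begin{proof}
Let $\F$ be such a class on $A$, with pseudometric $d$, and let $q\colon A\to M$ be the quotient onto the associated compact metric space. The functions $f\in C(M^n)$ with $f\circ q^n\in\F_n$ form a linear stable class containing the metric, so that $M$ has a face $\{a,b\}$ with $a\neq b$. Its preimage $C$ is a face of $A$: given an open $U\supseteq C$, use the neighbourhood $M\setminus q(A\setminus U)$ of $\{a,b\}$. Define $\rho\colon C\to\{0,1\}$ by the two fibres of $q$, and put $s=1-2\rho$.

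On $C^2$ we have $2d(x,y)=d(a,b)(1-s(x)s(y))$. So $\F|C$ contains $s(x)s(y)$ and, by (S3), also $s$. For signs $e_1,\dots,e_n$ let $w(x)=\sum_ie_is(x_i)-(n-1)$. Then $|w|=\max_{y\in C}s(y)w$ belongs to $\F|C$. Hence so does $\frac12(w+|w|)$, which is the indicator function of the set where $s(x_i)=e_i$ for all $i$. By linearity $\F|C$ contains all functions $\varphi\circ\rho^n$.

By Zorn's lemma there is a face $Z\subseteq C$ that is minimal among those on which $\rho$ is surjective. Given $u\in\F_1$, let $\varphi(i)$ be its minimum on $Z\cap\rho^{-1}(i)$. The minimisers of $u-\varphi\circ\rho$ on $Z$ form a face on which $\rho$ is surjective, so that $u=\varphi\circ\rho$ on $Z$. By (S3) every member of $\F|Z$ now factors through a power of $\rho$. Thus $Z$ is Boolean.
\end{proof}

\begin{theorem}\label{cyclic}
If a stable class $\F$ on $A$ has no Boolean face then it is cyclic on every finite power of $A$.
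\end{theorem}
\begin{proof}
Suppose that $\F$ is not cyclic on $A^n$. By Propositions~\ref{linear} and~\ref{boolean} and Lemma~\ref{faces}(c), the class $\F$ on $A^n$ has a Boolean face $Z$. Choose $z$ and $z'$ in different halves of $Z$. Some member of $\F_n$ separates them. Changing one coordinate at a time and using (S3), we find an index $i$ and $u\in\F_1$ with $u(z_i)\neq u(z_i')$. Let $p\colon A^n\to A$ be the $i$-th projection. Since $u\circ p$ is constant on each half of $Z$, the images of the two halves are disjoint. Lemma~\ref{faces}(d) then shows that $pZ$ is a Boolean face of $A$.
\end{proof}

\section{The fixed point theorem}\label{s:main}
We can now combine the two ingredients. A \emph{game} on $X=A_1\times\dots\times A_n$ is given by costs $f_1,\dots,f_n\in C(X)$. A \emph{pure equilibrium} is a point $y\in X$ such that $y_i$ minimises $f_i(-,y_{-i})$ for each $i$, where $y_{-i}$ denotes the coordinates other than the $i$-th. Equivalently, $y$ is a fixed point of the solution relation of the Nikaid\^o--Isoda function \cite{NI}
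\begin{equation}\label{ni}
J(x,y)=\sum_{i=1}^nf_i(x_i,y_{-i}).
\end{equation}

\begin{theorem}\label{main}
For a stable class $\F$ on a space $A$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every symmetric $f\in\F_2$ attains its minimum on the diagonal.
\item For every $J\in\F_2$ the solution relation $J^*$ has a fixed point.
\item For every $n$, every game on $A^n$ with costs in $\F_n$ has a pure equilibrium.
\item For some, and then for every, $\lambda\in(0,1)$, all $J\in\F_2$ have a steady state for the discount factor $\lambda$.
\item $\F$ has no Boolean face.
\item There is a random mean $\omega$ such that all members of $\F$ are $\omega$-convex.
\end{enumerate}
If these conditions hold on $A$ then they hold on every finite power of $A$.
\end{theorem}
\begin{proof}
Assume (e). By Theorem~\ref{cyclic} the class is cyclic on all finite powers of $A$. This gives (a) and, by Theorem~\ref{fixed}, also (b) and (d) for every $\lambda$, on all these powers. Applying (b) on $A^n$ to \eqref{ni} gives (c). The final assertion follows from (a) on powers, once the equivalences are proved.

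Next suppose that $(S,\rho)$ is a Boolean face. We show that (a), (b) and (c) fail, and that (d) fails for every $\lambda$. Extend $\rho$ to a continuous $\psi\colon A\to[0,1]$ that takes only the values $0$ and $1$ on a neighbourhood of $S$. Put $H_2(x,y)=|\psi x-\psi y|$ and $H_1=1-H_2$. By Lemma~\ref{faces}(b) there are $f_1,f_2\in\F_2$ with $f_i\geq H_i$ on $A^2$ and $f_i<H_i+\frac14$ on $S^2$. By averaging we may take them to be symmetric. Choose an open $U\supseteq S$ on which $\psi$ takes only the values $0$ and $1$, and such that $f_i<H_i+\frac14$ on $U^2$. Choose $u\geq0$ in $\F_1$ with $u\leq\frac14$ on $S$ and $u\geq1+2\max_i\osc f_i$ outside $U$.

The function $f_1$ is at least $1$ on the diagonal, and less than $\frac14$ at points in different halves of $S$. So (a) fails.

Let $J(x,y)=u(x)+f_1(x,y)$ and $\lambda\in[0,1)$, and let $h$ solve \eqref{bellman}. Then $\osc h\leq\osc f_1$. If $(x,y)\in J^\lambda$ then comparing $x$ with a point of $S$ gives $u(x)\leq\frac14+2\osc f_1$, so that $x\in U$. A fixed point $x$ of $J^\lambda$ would thus lie in $U$ and satisfy $(1-\lambda)h(x)=J(x,x)\geq1$. But for each $y\in U$ there is $x'\in S$ with $J(x',y)\leq\frac12$. Hence $\sup_Uh\leq\frac12+\lambda\sup_Uh$, that is $(1-\lambda)h\leq\frac12$ on $U$. So (b) and (d) fail.

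Consider the game with costs $u(x_i)+f_i(x_1,x_2)$, for $i=1,2$. As before, at an equilibrium both strategies would lie in $U$. If $\psi x_1=\psi x_2$ then the first player pays at least $1$ and could pay at most $\frac12$ by moving to the other half of $S$. If $\psi x_1\neq\psi x_2$ then the second player can improve in the same way. So (c) fails. This proves that (a) to (e) are equivalent.

Assume (f), and let $(a,b)$ minimise a symmetric $f\in\F_2$. Applying $\omega$-convexity to $(a,b)$ and $(b,a)$ gives $\int f(g(a,b),g(a,b))\,d\omega\leq\min f$, which implies (a).

Finally we deduce (f) from (a) on the powers of $A$, by the usual duality argument (compare \cite{KTZ}). Each inequality required of $\omega$ defines a closed subset of the compact set of random means. By compactness and separation in finite dimensions, it suffices to prove the following. Given finitely many $f_j\in\F_{n_j}$, points $x^j,y^j\in A^{n_j}$ and weights $c_j\geq0$, there is a mean $g$ with
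\begin{equation}\label{farkas}
2\sum_jc_jf_j\bigl(g(x^j,y^j)\bigr)\leq\sum_jc_j\bigl(f_j(x^j)+f_j(y^j)\bigr).
\end{equation}
List the two-element sets among the $\{x^j_i,y^j_i\}$ as $\{a_1,b_1\},\dots,\{a_k,b_k\}$; if there are none then any mean will do. For $z,z'\in A^k$ put $\Theta(z,z')=\sum_jc_jf_j(t^j)$, where
\[
t^j_i=\begin{cases}
z_r&\text{if }(x^j_i,y^j_i)=(a_r,b_r);\\
z'_r&\text{if }(x^j_i,y^j_i)=(b_r,a_r);\\
x^j_i&\text{if }x^j_i=y^j_i.
\end{cases}
\]
The function $\Theta(z,z')+\Theta(z',z)$ is a symmetric member of $\F(A^k\times A^k)$, and its value at $(a,b)$ is the right-hand side of \eqref{farkas}. It has a minimiser $(z,z)$. Any mean with $g(a_r,b_r)=z_r$ for all $r$ then satisfies \eqref{farkas}.
\end{proof}

Berge's theorem allows the feasible decisions to vary with the parameter. So does ours, in the following form.

\begin{theorem}
Let $\F$ satisfy the conditions of Theorem~\ref{main}, let $X$ be a finite power of $A$ and let $e\in\F(X^2)$. Let $K\subseteq X^2$ be a face such that $y\mapsto K^\circ y=\{x\mid(x,y)\in K\}$ has non-empty values and is lower hemi-continuous. Then
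\[
l(y)=\min_{x\in K^\circ y}e(x,y)
\]
belongs to $\F(X)$, and there is a point $x\in K^\circ x$ with $e(x,x)=l(x)$.
\end{theorem}
\begin{proof}
As $K$ is closed, $K^\circ$ is upper hemi-continuous too, so that $l$ is continuous by Berge's theorem. The function $H(x,y)=\max\{e(x,y),l(y)\}$ agrees with $e$ on $K$. If $f$ is obtained from $H$ by Lemma~\ref{faces}(b) then $\min_xf(x,-)$ is within $\eps$ of $l$. Hence $l\in\F(X)$.

Let $N$ be a closed neighbourhood of $K$ and let $\eps>0$. Choose $u\geq0$ in $\F(X^2)$ with $u\leq\eps$ on $K$ and $u>\osc e+\eps$ outside $N$. A fixed point $x$ of $(e+u)^*$ satisfies $e(x,x)+u(x,x)\leq l(x)+\eps$. It therefore belongs to the closed set
\[
\{x\mid(x,x)\in N\text{ and }e(x,x)\leq l(x)+\eps\}.
\]
These sets form a filter base as $N$ and $\eps$ vary, and any common point is as required.
\end{proof}

\begin{remark}
The theorem is about costs, and it does not hold for arbitrary relations that are preserved by a mean. On $\mathbb Z/3$ the mean $g(a,b)=2(a+b)$ preserves the relation $x=y+1$, which has no fixed point. For the same reason we cannot allow costs to take the value $\infty$.
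\end{remark}

\section{Games}\label{s:games}
In this last section we apply Theorem~\ref{main} to the classes of Example~\ref{means}. Let $A_1,\dots,A_n$ be spaces and let $\omega$ be a Radon probability measure on $\Omega(A_1)\times\dots\times\Omega(A_n)$. Acting coordinatewise, it defines a random mean on $X=A_1\times\dots\times A_n$.

\begin{theorem}\label{games}
A game on $X$ has a pure equilibrium whenever each cost $f_i$ is a uniform limit of functions $f+w$, where $f\in C(X)$ is $\omega$-convex and $w\in C(X)$ does not depend on $x_i$.
\end{theorem}
\begin{proof}
If the $f_i$ are $\omega$-convex then so is the function \eqref{ni} on $X^2$, and Theorem~\ref{main} applies to the class of $\omega$-convex functions on the powers of $X$. For the general case notice that the equilibria are the zeros of the non-negative function $\sum_i\bigl(f_i(y)-\min_{x_i}f_i(x_i,y_{-i})\bigr)$. This function is unaffected by the terms $w$, and its minimum depends continuously on the $f_i$.
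\end{proof}

\begin{example}
Let the $A_i$ be compact convex subsets of Euclidean spaces, and let each $f_i$ be continuous, and convex in $x_i$. Using a partition of unity, $f_i$ is a uniform limit of functions
\[
\delta|x_i|^2+\sum_kp_k(x_{-i})\varphi_k(x_i),
\]
with $\delta>0$, the $p_k\geq0$ smooth and the $\varphi_k$ smooth and convex. Adding a large multiple of $|x_{-i}|^2$ makes such a function convex on $X$. Taking the midpoint as mean, Theorem~\ref{games} recovers the existence of equilibria in convex games \cite{Debreu,NI}. The costs $|x_1-\phi(x_2)|^2$ and $|x_1-x_2|^2$ give Brouwer's theorem for a continuous map $\phi$, so that a topological fixed point theorem is to be expected in the proof of Proposition~\ref{pair}.
\end{example}

\begin{example}
Let the $A_i$ be cubes $[0,1]^{m_i}$. Suppose that each $f_i$ is continuous and has non-positive mixed second differences in every pair of real coordinates of which at least one belongs to player $i$. The Bernstein polynomials of $f_i$ have the same property. They become submodular after subtracting a large multiple of the sum of all products of two distinct coordinates of the other players. Taking meet and join as means, we recover the existence of equilibria in continuous supermodular games on cubes \cite{Topkis79,Vives}.
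\end{example}

\begin{example}
Let the $A_i$ be finite intervals of integers. Call a convex function $\varphi\colon\R\to\R$ \emph{even-jointed} if it is affine on each interval $[2k,2k+2]$, as $|t|$ is; such functions occur in Hirai's work \cite{Hirai}. We claim that every game with costs
\[
f_i(x)=\theta_i(x_i)+\sum_{j\neq i}\bigl(\varphi_{ij}(x_i-x_j)+\chi_{ij}(x_i+x_j)\bigr),
\]
where the $\theta_i$ are convex and the $\varphi_{ij}$ and $\chi_{ij}$ are even-jointed, has a pure equilibrium. Complements and substitutes are mixed here, and no symmetry between the players is assumed.

Let $a\sqcap a'$ and $a\sqcup a'$ both be $\frac12(a+a')$ if that is an integer. Otherwise let them be its even and its odd neighbour respectively. Convex functions of one variable satisfy \eqref{twoops}. For $\varphi(a-b)$ consider the integers $(a\sqcap a')-(b\sqcap b')$ and $(a\sqcup a')-(b\sqcup b')$, whose average is $c=\frac12((a-b)+(a'-b'))$. They are equal, or consecutive, or both even and two apart. In each case they lie in one interval $[2k,2k+2]$, so that the sum of their values under $\varphi$ is
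\[
2\varphi(c)\leq\varphi(a-b)+\varphi(a'-b').
\]
The terms $\chi(a+b)$ are treated in the same way, since both means commute with negation. The claim now follows from Theorem~\ref{games}. The parity condition cannot be dropped: on $\{0,1\}^2$ the costs $|x_1-x_2|$ and $|x_1+x_2-1|$ are those of matching pennies.
\end{example}

\begin{example}
On $\{0,1,\dots,k\}$ let $a\sqcap b=a\sqcup b=0$ if $a$ and $b$ are distinct and non-zero. Otherwise let them be the minimum and the maximum. The functions satisfying \eqref{twoops} are the \emph{$k$-submodular} functions \cite{HK}, which for $k=2$ are the bisubmodular ones. By Theorem~\ref{main} every game on a power of $\{0,1,\dots,k\}$ with $k$-submodular costs has a pure equilibrium, and every discounted dynamic programme with a $k$-submodular cost has an optimal steady state.
\end{example}

\end{document}
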